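\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\PoA}{\mathit{PoA}}
\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{On the Limits of the Windfall of Friendship:\\
A Counterexample and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article revisits the virus inoculation game in which players give
weight $F$ to the cost of each neighbor. The main theorem of Meier,
Pignolet, Schmid and Wattenhofer on this game states that the
\emph{Windfall of Friendship} $\Upsilon$ is at least $1$: the worst
equilibrium among friends is no more expensive than the worst selfish
one. We show that this statement is false, so it has no proof at full
strength. Three copies of $K_{2,3}$ refute it, and for every $F>0$ there
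are connected networks on which $\Upsilon$ is arbitrarily small. We then
give a short, self-contained proof of a corrected bound,
$\Upsilon\ge 4W/(1+W)^2$, where
$W=\max\{1,\min\{F\Delta,\sqrt{Ft}\}\}$, $\Delta$ is the maximum degree,
and $t$ is the normalized cost of inoculation. This bound is
asymptotically tight, including its constant. The same argument proves
the original statement in full for the relative friendship model, in
which a player divides the weight $F$ among its neighbors.
\end{abstract}

\begin{keyword}
Game Theory, Social Networks, Equilibria, Inoculation, Altruism
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A person who takes precautions against a virus also protects others. A
selfish player ignores this benefit, and so one expects a network to be
better off when its members care about their neighbors. Meier, Pignolet,
Schmid and Wattenhofer~\cite{mpsw} made this expectation precise for the
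inoculation game of Aspnes, Chang and Yampolskiy~\cite{acy}. For an
instance $I$ and a friendship factor $F$, they divide the cost of the
worst selfish equilibrium by the cost of the worst equilibrium among
friends, and call the ratio $\Upsilon(F,I)$ the \emph{Windfall of
Friendship}. Their main theorem \cite[Theorem~4.2]{mpsw} asserts that
\begin{equation}\label{eq:claim}
1\le\Upsilon(F,I)\le\PoA(I)
\end{equation}
for every instance and every $F\in[0,1]$, where $\PoA$ is the Price of
Anarchy. The upper bound is immediate from the definitions, so the
content of the theorem is the lower bound.

The expectation overlooks that friends can also inoculate too much.
Several players may each pay to shield the same neighbors, and none of
them may want to stop alone, although the network would gain if all of
them stopped.

\subsection{Our Contribution}

We do not prove~\eqref{eq:claim} as stated, because its lower bound is
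false. Theorem~\ref{thm:counter} gives an instance with fifteen players
and $\Upsilon\le 25/27$. Neither connectivity nor a small friendship
factor repairs the statement (Theorem~\ref{thm:tight}).

In its place we prove a lower bound for all instances and all
$F\in[0,1]$ (Theorem~\ref{thm:main}), and we show that it is
asymptotically tight. For fixed $F>0$, the Windfall on $n$ players can be
as small as order $1/\sqrt n$, and no smaller.

We also prove~\eqref{eq:claim} itself in the following cases:
\begin{itemize}
\item for all graphs and all $F$ in the relative friendship model, which
is the full statement of \cite[Theorem~6.3]{mpsw};
\item for all graphs with maximum degree $\Delta$ if $F\Delta\le1$;
\item for all $F$ on complete graphs and on forests, and hence on both
topologies for which \cite{mpsw} computes the Windfall.
\end{itemize}

The proof enlarges the set of insecure players to a maximal feasible set
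and compares costs in each component. The general bound uses the
equilibrium condition of just one secure player per component, and then
completes a square. No best-response dynamics or convergence theorem is
needed, and no earlier result is assumed.

\subsection{Organization}

Section~\ref{sec:relwork} discusses earlier work, and
Section~\ref{sec:model} fixes the notation. The counterexample and the
corrected bound are in Section~\ref{sec:general}.
Section~\ref{sec:special} treats special graphs, including those that
show tightness. Relative friendship is the subject of
Section~\ref{sec:relative}, and Section~\ref{sec:conclusion} concludes.

\section{Related Work}\label{sec:relwork}

The inoculation game is due to Aspnes et al.~\cite{acy}, who
characterized its equilibria by a threshold on component sizes and showed
that best responses lead to a pure equilibrium. The maximal set in our
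Lemma~\ref{lem:basic} is a static form of their construction.

The closest work is \cite{mpsw}, together with its conference
version~\cite{ec08}; theorem numbers refer to the arXiv text
of~\cite{mpsw}. We take two ideas from there. One is to start at a
friendship equilibrium and let secure players give up their protection.
The other is that the first such move cannot lower the social cost.
Inequality~\eqref{eq:stable} below is a rearrangement of the equilibrium
conditions in \cite[Lemmas~4.1 and~6.2]{mpsw}, and we derive it afresh.
What we add is control over the remaining moves, and examples in which
these moves do lower the cost.

Chen, David and Kempe~\cite{cdk} study inoculation by players who care
about the total social cost. DiCicco, Poskanzer and Reichman~\cite{dpr}
bound the Price of Anarchy in terms of the maximum degree. Their survey
of the literature reports the claim that friendship always helps, and we
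know of no earlier correction of it.

In other games, concern for others is known to be harmful at times.
Buehler et al.~\cite{civil} study the reciprocal of $\Upsilon$ under the
name \emph{price of civil society}, and show that it can exceed $1$ in
load-balancing games. Anagnostopoulos et al.~\cite{abks} bound the
inefficiency of several classes of games with a social context. Brown et
al.~\cite{brown} exhibit a pandemic location game in which altruistic
equilibria can be far worse than selfish ones.

\section{Model}\label{sec:model}

The model is that of~\cite{mpsw}, written with sets of players and
rescaled costs. All strategies are pure.

\subsection{Virus Inoculation Game}

An instance $I$ consists of an undirected graph $G=(V,E)$ on $n$ players,
an inoculation cost $C$, and an infection cost $L$, with $L/n<C\le L$. We
write $\Gamma(i)$ for the neighborhood of player $i$ and $\Delta$ for the
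maximum degree. A strategy profile is described by its set $U\subseteq V$
of \emph{insecure} players. The others are \emph{secure} and pay $C$. The
connected components of $G[U]$ are the \emph{attack components} of $U$.
A virus starts at a uniformly random player and infects that player's
attack component, if there is one. Thus a member of an attack component
of size $k$ has expected cost $kL/n$.

We measure all costs in units of $L/n$ and put $t=Cn/L$. Every value
$t\in(1,n]$ is admissible: take $L=n$ and $C=t$.

\begin{defn}[Actual Cost]
The \emph{actual cost} $c_U(i)$ of player $i$ is $t$ if $i\notin U$, and
the size of its attack component if $i\in U$. For $X\subseteq V$, let
$c_U(X)=\sum_{i\in X}c_U(i)$. The \emph{social cost} is $c_U(V)$.
\end{defn}

A profile is a \emph{Nash equilibrium} (NE) if no player can lower its
actual cost by switching alone. The Price of Anarchy $\PoA(I)$ is the
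largest social cost of a NE divided by $\min_U c_U(V)$.

\subsection{Social Networks}

\begin{defn}[Perceived Cost]
Given weights $w_{ij}\in[0,1]$, the \emph{perceived cost} of player $i$
is
\[
c_U(i)+\sum_{j\in\Gamma(i)}w_{ij}\,c_U(j).
\]
For $F\in[0,1]$, the \emph{absolute model} has $w_{ij}=F$, and the
\emph{relative model} has $w_{ij}=F/|\Gamma(i)|$.
\end{defn}

A profile is a \emph{friendship Nash equilibrium} (FNE) if no player can
lower its perceived cost by switching alone.

\begin{defn}[Windfall of Friendship]
\[
\Upsilon(F,I)=\frac{\max\{c_N(V): N\text{ is a NE}\}}
                   {\max\{c_U(V): U\text{ is a FNE}\}}.
\]
\end{defn}

This ratio is defined only when a FNE exists, and general bounds on it
are meant for such instances. The inequality $\Upsilon(F,I)\le\PoA(I)$
holds in both models, since no FNE is cheaper than the optimum. The
theorems of Sections~\ref{sec:general} and~\ref{sec:special} concern the
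absolute model, which is the setting of \cite[Theorem~4.2]{mpsw}.

\section{General Analysis}\label{sec:general}

We first show that the lower bound in~\eqref{eq:claim} fails.

\begin{thm}\label{thm:counter}
Let $G$ consist of three disjoint copies of $K_{2,3}$, and let $C=12$,
$L=15$ and $F=1$. Then $\Upsilon(F,I)\le 25/27<1$.
\end{thm}
\begin{proof}
Here $n=15$ and $t=12$. An insecure player never pays more than $5$, so
in the only NE nobody inoculates. Its social cost is $3\cdot5^2=75$.

Now let the two players of degree three in each copy be secure, and all
others insecure. An insecure player pays $1$. By inoculating it would pay
$12$ and leave its neighbors' costs unchanged. A secure player perceives
the cost $12+3\cdot1=15$. By switching it would form an attack component
of size $4$ and perceive $4+3\cdot4=16$. This profile is therefore a FNE,
and its social cost is $3\,(2\cdot12+3)=81$.
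\end{proof}

\begin{remark}\label{rem:gap}
Start at this FNE and let the two secure players of one copy make selfish
best responses in turn. The cost of the copy goes from $27$ to $28$ and
then to $25$. The proof in~\cite{mpsw} estimates the first move and
asserts that later moves raise the cost further. That is the step which
fails: after the first move the profile need not be a FNE, so the
estimate cannot be repeated.
\end{remark}

We turn to what is true. The next two lemmas hold for arbitrary weights
$w_{ij}\in[0,1]$. Given a FNE $U$ and a secure player $i$, let $A_i$ be
the attack component of $i$ in $U\cup\{i\}$, and let $a_i=|A_i|$. Note
that $\Gamma(i)\cap U\subseteq A_i$, and that $0<c_U(j)<a_i$ for all
$j\in A_i\setminus\{i\}$.

\begin{lem}\label{lem:basic}
In a FNE $U$, every player has actual cost at most $t$, and every secure
player $i$ satisfies
\begin{equation}\label{eq:stable}
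t-a_i\le\sum_{j\in\Gamma(i)\cap U}w_{ij}\,\bigl(a_i-c_U(j)\bigr).
\end{equation}
Moreover, there is a NE $N\supseteq U$.
\end{lem}
\begin{proof}
A player paying more than $t$ would inoculate, since this lowers its own
cost and raises nobody else's. Inequality~\eqref{eq:stable} says that $i$
does not gain by becoming insecure. Finally, let $N\supseteq U$ be
inclusion-maximal among the sets whose attack components all have size at
most $t$. Its members pay at most $t$, and any other player would pay
more than $t$ by joining. Hence $N$ is a NE.
\end{proof}

The following lemma is the core of the argument.

\begin{lem}\label{lem:compare}
Let $W\ge1$, and let $U$ be a FNE in which $t\le(1+W)\,a_i$ for every
secure player $i$. Then every profile $N\supseteq U$ satisfies
\[
c_U(V)\le\frac{(1+W)^2}{4W}\;c_N(V).
\]
\end{lem}
\begin{proof}
Put $\rho=(1+W)^2/(4W)\ge1$. Players outside $N$ pay $t$ in both
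profiles. So it suffices to show that $c_U(K)\le\rho k^2$ for each attack
component $K$ of $N$, where $k=|K|$.

If $K\subseteq U$, then $c_U(K)=k^2$. Otherwise pick $i\in K\setminus U$,
and write $A=A_i\subseteq K$ and $a=a_i$. The weights are at most $1$,
so~\eqref{eq:stable} gives
$t-a\le\sum_{j\in A\setminus\{i\}}(a-c_U(j))$, that is, $c_U(A)\le a^2$.
Each of the other $k-a$ players of $K$ pays at most $t\le(1+W)a$.
Therefore
\[
c_U(K)\le a^2+(1+W)\,a\,(k-a)
=\rho k^2-W\Bigl(a-\frac{1+W}{2W}\,k\Bigr)^2\le\rho k^2.\qedhere
\]
\end{proof}

For $W=1$ the last line is simply $a^2+2a(k-a)\le k^2$. It remains to
find a valid $W$.

\begin{thm}\label{thm:main}
For any instance $I$ and any $F\in[0,1]$, let
$W=\max\{1,\min\{F\Delta,\sqrt{Ft}\}\}$. Then
\[
\frac{4W}{(1+W)^2}\le\Upsilon(F,I)\le\PoA(I).
\]
In particular, \eqref{eq:claim} holds whenever $F\Delta\le1$.
\end{thm}
\begin{proof}
Let $U$ be a worst FNE, let $i$ be secure, and put $r=(t-a_i)/a_i$.
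By~\eqref{eq:stable}, $r\le F\,|\Gamma(i)\cap U|$, so $r\le F\Delta$ and
$r\le Fa_i$. Also $r\le t/a_i$. If $r>0$, the product of the last two
bounds gives $r^2\le Ft$. Thus $r\le W$, which means $t\le(1+W)a_i$.
Apply Lemma~\ref{lem:compare} to the NE of Lemma~\ref{lem:basic}.
\end{proof}

\section{Windfall for Special Graphs}\label{sec:special}

We now describe graphs on which the original bound survives for every
$F$, and graphs on which Theorem~\ref{thm:main} is tight.

\subsection{Complete Graphs and Forests}

\begin{thm}\label{thm:special}
If $G$ is complete, or has no cycle of length at most $t$,
then~\eqref{eq:claim} holds for all $F\in[0,1]$.
\end{thm}
\begin{proof}
Let $U$ be a worst FNE and $N\supseteq U$ the NE of
Lemma~\ref{lem:basic}.

\emph{Complete graphs.} If $i$ is secure, there are $a_i-1$ insecure
players, each paying $a_i-1$. So~\eqref{eq:stable} reads
$t-a_i\le F(a_i-1)$, and Lemma~\ref{lem:compare} applies with $W=1$.

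\emph{No short cycles.} As before, it suffices to show $c_U(K)\le k^2$
for each attack component $K$ of $N$, where $k=|K|$. Since $k\le t$, the
graph $G[K]$ is a tree. Put $S=K\setminus U$.

Fix $j\in K\cap U$, and let $B$ be its attack component in $U$. For
$i\in\Gamma(j)\cap S$, the set $A_i\setminus B$ consists of $i$ and the
other attack components of $U$ adjacent to $i$. It is connected and
avoids $j$, so it lies in the component of $G[K]-j$ that contains $i$.
These sets are therefore disjoint subsets of $K\setminus B$, and
\[
\sum_{i\in\Gamma(j)\cap S}\bigl(a_i-c_U(j)\bigr)\le k-c_U(j).
\]
Summing~\eqref{eq:stable} over $i\in S$, and using $a_i\le k$ and
$F\le1$, we obtain
\[
\sum_{i\in S}(t-k)\le\sum_{j\in K\cap U}\bigl(k-c_U(j)\bigr).
\]
This rearranges to $c_U(K)\le k^2$.
\end{proof}

\subsection{Networks of Complete Bipartite Graphs}

\begin{thm}\label{thm:tight}
Let $0<F\le1$, let $d$ be an integer with $Fd>2$, and put $W=Fd$ and
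$t=Fd^2$. For this $t$ there are
\begin{enumerate}
\item[(a)] an instance with $t\le n<2t$ and $\Upsilon(F,I)\le4/W$;
\item[(b)] a connected instance with $n=6d^4+1$ and
$\Upsilon(F,I)\le6/W$.
\end{enumerate}
In both, $W$ equals the parameter of Theorem~\ref{thm:main}.
\end{thm}
\begin{proof}
Note that $2d<t\le d^2$. Take $g$ disjoint copies of $K_{d,d}$, each with
a left and a right side. For~(a), let $g=\lceil t/(2d)\rceil$. For~(b),
let $g=3d^3$, and add a \emph{hub} adjacent to one right player of each
copy, called its \emph{port}. In both cases $t\le n$, $\Delta\ge d$ and
$\sqrt{Ft}=Fd$. This gives admissibility and the claim about $W$.

\emph{An expensive FNE.} Let exactly the right players be secure. Every
insecure player pays $1$ and has only secure neighbors, so it will not
inoculate. A right player who becomes insecure saves less than $t$. It
also raises the cost of each of its $d$ left neighbors by at least $d$,
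which adds at least $Fd^2=t$ to its perceived cost. So this profile is a
FNE, and its social cost is at least $gdt=Wgd^2$.

\emph{The NE in~(a).} Since $2d<t$, nobody inoculates in a NE. The social
cost is $4gd^2$.

\emph{The NE in~(b).} In any NE every player pays at most $t$, and attack
components have size at most $t$. Call a copy \emph{exposed} if both its
port and the hub are insecure. The ports of the exposed copies lie in one
attack component, so there are at most $t$ such copies. Together with the
hub they cost at most
\[
t\cdot2d\cdot t+t\le3d^5=gd^2.
\]
In any other copy, the port or the hub is secure. A player of this copy
other than the port would thus pay at most $2d<t$ when insecure, and so
it is insecure. The copy costs at most $4d^2+t\le5d^2$. Hence every NE
costs at most $6gd^2$.
\end{proof}

\subsection{Discussion}

For $W\ge1$ we have $4W/(1+W)^2\ge4/(W+3)$. For each pair $(F,d)$ in
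Theorem~\ref{thm:tight}, the worst value of $\Upsilon$ over instances
with friendship factor $F$ and parameter $W=Fd$ therefore lies between
\[
\frac{4}{W+3}\qquad\text{and}\qquad\frac4W .
\]
So Theorem~\ref{thm:main} has the right leading constant as
$W\to\infty$, and on connected graphs it is tight up to a constant
factor. Since $t\le n$, it always gives $\Upsilon\ge1/\sqrt n$, while the
instances in~(a) have $\Upsilon\le4\sqrt{2/(Fn)}$.

\section{On Relative Equilibria}\label{sec:relative}

The counterexamples rely on players whose total weight on their neighbors
is large. The relative model excludes this, and there the original
statement is correct. Its proof in~\cite{mpsw} makes the same unproved
assertion about later moves that we discussed in Remark~\ref{rem:gap}.
Lemma~\ref{lem:compare} makes that assertion unnecessary.

\begin{thm}\label{thm:relative}
In the relative model, $1\le\Upsilon(F,I)\le\PoA(I)$ for every instance
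$I$ and every $F\in[0,1]$.
\end{thm}
\begin{proof}
Let $U$ be a worst FNE. The weights of each player sum to at most $1$,
so~\eqref{eq:stable} gives $t-a_i\le a_i$ for every secure $i$. Apply
Lemma~\ref{lem:compare} with $W=1$ to the NE of Lemma~\ref{lem:basic}.
\end{proof}

The proof applies unchanged to any nonnegative weights with
$\sum_{j\in\Gamma(i)}w_{ij}\le1$ for all $i$.

\section{Conclusion}\label{sec:conclusion}

Friendship does not always improve the worst equilibrium of the
inoculation game. It does no harm if each player values all of its
neighbors together at most as much as itself. In the absolute model it
can raise the worst equilibrium cost by a factor of order $\sqrt n$. One
inequality, applied once in each component, gives both the guarantee and
the limit on the damage.

We leave open the largest constant $\lambda$ such that
$F\Delta\le\lambda$ implies $\Upsilon\ge1$. Theorem~\ref{thm:main} gives
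$\lambda\ge1$. On the other side, take the graph of
Theorem~\ref{thm:counter} with $7/9<F\le1$ and $t=4+9F$. The same profile
is still a FNE, and it costs $2t+3>25$ per copy. Hence $\lambda\le7/3$.

\end{document}
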